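# Hölder IPMs on submanifolds: a short proof of the interpolation inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Stéphanovitch's interpolation inequality between Hölder Integral Probability Metrics (IPMs). If $\mu,\mu^\star$ have $\beta$-smooth densities on two closed $(\beta+1)$-smooth submanifolds, we show that $d_{\mathcal H^\gamma_1}(\mu,\mu^\star)\le C\,d_{\mathcal H^\eta_1}(\mu,\mu^\star)^{\frac{\beta+\gamma}{\beta+\eta}}$ for all $1\le\gamma\le\eta$. The proof uses the inverse function theorem, Taylor's formula and convolution at a single scale. It also removes the logarithmic factor of the original statement and the assumption that the densities are bounded below.

**Keywords:** integral probability metrics, interpolation inequality, submanifolds, kernel smoothing.

## 1. Introduction

The error of a generative model or of a distribution estimator is often measured by testing it against a class of functions. The resulting distances are the IPMs (Müller, 1997). We consider test functions of Hölder regularity. For $s\ge0$, $m=\lfloor s\rfloor$ and $f$ of class $C^m$ on an open subset of a Euclidean space, set

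$$\|f\|_s=\sum_{|\alpha|\le m}\|\partial^\alpha f\|_\infty+\sum_{|\alpha|=m}\ \sup_{x\ne y}\frac{|\partial^\alpha f(x)-\partial^\alpha f(y)|}{(1\wedge|x-y|)^{s-m}},$$

with a maximum over coordinates if $f$ is vector valued. Write $\mathcal H^s_K=\{f:\|f\|_s\le K\}$. For probability measures $\mu,\mu^\star$ on $\mathbb R^p$, the Hölder IPM of order $s$ is

$$D_s=d_{\mathcal H^s_1}(\mu,\mu^\star)=\sup_{h\in\mathcal H^s_1}\int h\,d(\mu-\mu^\star).$$

On a bounded set, $D_1$ is equivalent to the Wasserstein distance. The distances of higher order are weaker and easier to estimate. For compactly supported $\beta$-smooth densities on $\mathbb R^p$, classical interpolation bounds $D_\gamma$ by the power $\frac{\beta+\gamma}{\beta+\eta}$ of $D_\eta$, which transfers rates of convergence from one IPM to another.

High-dimensional data are commonly modelled by densities on an unknown submanifold (Divol, 2022; Tang and Yang, 2023). The two measures may then be mutually singular, and the classical argument breaks down. Stéphanovitch, Aamari and Levrard (2023) recovered the inequality, up to logarithms, for smooth images of the torus. Stéphanovitch (2024) extended it to all closed submanifolds, and Stéphanovitch (2025) applied it in that form to generative models. The 2024 proof is the only one we know in this generality. It relies on wavelet descriptions of Besov spaces, Caffarelli's regularity theory, a manifold reconstruction theorem, a global diffeomorphism between the supports and Whitney's extension theorem.

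We give a proof that needs none of these tools. It rests on two observations. First, any two $d$-planes are graphs of bounded slope over a common $d$-plane. The manifolds can therefore be compared locally without first showing that they are close. Second, one explicit test function measures the gap between two graphs.

Section 2 contains the assumptions and the theorem, and Section 3 presents the steps of the argument. Section 4 gives a consequence for estimation, and Section 5 shows that the bound is attained. Appendices A to C contain the proofs, which use no result from the papers above.

## 2. Preliminaries and main results

### 2.1 Setting

Fix integers $1\le d<p$ and real numbers $\beta>0$, $K>1$. Balls are open and $|\cdot|$ is the Euclidean norm. Let $\mathcal M\subset\mathbb R^p$ be a compact $d$-dimensional submanifold without boundary. For $x\in\mathcal M$, let $\pi_x$ be the orthogonal projection onto the tangent space $\mathcal T_x\mathcal M$, and set

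$$U_x=\mathcal M\cap B^p(x,K^{-1}),\qquad \varphi_x:U_x\to\mathcal T_x\mathcal M,\quad\varphi_x(y)=\pi_x(y-x).$$

Hölder norms on $\mathcal T_x\mathcal M$ are taken in an orthonormal basis. A change of basis affects only the constants.

**Definition 1.** The submanifold $\mathcal M$ satisfies the $(\beta+1,K)$-manifold condition if $\mathcal M\subset B^p(0,K)$ and every $\varphi_x$ is a diffeomorphism onto an open subset of $\mathcal T_x\mathcal M$, with $\|\varphi_x^{-1}\|_{\beta+1}\le K$.

**Definition 2.** A probability measure $\mu$ is $(\beta,K)$-smooth on $\mathcal M$ if it has a density $f_\mu$ with respect to the volume measure, with $\|f_\mu\circ\varphi_x^{-1}\|_\beta\le K$ for all $x\in\mathcal M$.

These are the hypotheses of Stéphanovitch (2024), without the requirements $\beta\ge1$ and $f_\mu\ge K^{-1}$. We read the regularity of $f_\mu$ in the charts. If $f_\mu$ is instead given as the restriction of a Hölder function on $\mathbb R^p$, the chain rule yields Definition 2 with a larger $K$.

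### 2.2 Main results

The letter $C$ denotes constants that depend only on $p,d,\beta,K$ and $\eta$. The original proof has the same dependence on $\eta$: its Appendix C.4 absorbs a constant $C_\eta$ into $C$.

**Theorem 3.** *Let $\mathcal M,\mathcal M^\star$ satisfy the $(\beta+1,K)$-manifold condition, and let $\mu,\mu^\star$ be $(\beta,K)$-smooth on $\mathcal M,\mathcal M^\star$ respectively. Then for all $1\le\gamma\le\eta$,*

$$d_{\mathcal H^\gamma_1}(\mu,\mu^\star)\le C\,d_{\mathcal H^\eta_1}(\mu,\mu^\star)^{\frac{\beta+\gamma}{\beta+\eta}}.$$

The main theorem of Stéphanovitch (2024) is this bound with an extra factor $\log(1+D_\eta^{-1})^{C_2}$. Theorem 3 shows that one can take $C_2=0$, under weaker hypotheses.

We keep three ideas from that paper: the reduction to $\gamma=1$, the splitting into a manifold term and a density term, and the pairing of the displacement between the manifolds with a regularization of its direction. The new ingredients are the common projection of Proposition 5, the product estimate (9) and the test function (11). Comparing probability metrics by convolution is classical; see Chae and Walker (2020) or Bobkov and Götze (2025) for uses of higher-order kernels.

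### 2.3 Kernels and additional notations

Let $N=\lceil2\beta+\eta\rceil+2$. On each of $\mathbb R^d$ and $\mathbb R^p$, fix a smooth even function $\kappa$, supported in the unit ball, such that $\int\kappa Q=Q(0)$ for all polynomials $Q$ of degree at most $N$. For $\epsilon\in(0,1]$, write

$$f_\epsilon(u)=\int f(u-\epsilon v)\kappa(v)\,dv.$$

Since $\kappa$ is even, $\int f_\epsilon\, g=\int f\,g_\epsilon$ for $f$ integrable and $g$ bounded. Since $Q_\epsilon=Q$, differentiating the kernel in $(f-Q)_\epsilon$ gives, for $f$ bounded and measurable,

$$|\nabla^j(f_\epsilon-Q)(u)|\le C\epsilon^{-j}\sup_{B(u,\epsilon)}|f-Q|,\qquad 0\le j\le N,\quad\deg Q\le N.\tag{1}$$

We use the following standard consequences (compare Giné and Nickl, 2016, Chapter 4). Appendix A constructs $\kappa$ and proves them.

**Lemma 4.** *Let $0\le s\le t\le N-1$, $\epsilon\in(0,1]$ and $\|f\|_s\le1$. Then:*

1. *$\|f-f_\epsilon\|_\infty\le C\epsilon^s$;*
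2. *$\|f_\epsilon\|_t\le C\epsilon^{s-t}$;*
3. *if also $\|\nabla^jf\|_\infty\le\epsilon^{s-j}$ for all integers $s<j\le t+1$, then $\|f\|_t\le C\epsilon^{s-t}$.*

## 3. Walk-through of the proof of Theorem 3

### 3.1 The classical reduction

Let $h\in\mathcal H_1^\gamma$. Lemma 4(1), applied to $h$ and to its first derivatives, gives $\|h-h_\epsilon\|_1\le C\epsilon^{\gamma-1}$. Lemma 4(2) gives $\|h_\epsilon\|_\eta\le C\epsilon^{\gamma-\eta}$. Hence, for any two probability measures,

$$D_\gamma\le C\big(\epsilon^{\gamma-1}D_1+\epsilon^{\gamma-\eta}D_\eta\big).\tag{2}$$

The theorem will follow by choosing $\epsilon$, once we know that for all $\epsilon\in(0,1]$,

$$D_1\le C\big(\epsilon^{\beta+1}+\epsilon^{1-\eta}D_\eta\big).\tag{3}$$

### 3.2 Outline of the submanifold case

#### 3.2.1 Integration through a common projection

We first localize so that both measures live on graphs over the same copy of $\mathbb R^d$.

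**Proposition 5.** *Under the assumptions of Theorem 3, there is a finite family of smooth compactly supported functions $\chi\ge0$, depending only on $p,d,\beta,K$ and summing to $1$ on $B^p(0,K)$, with the following property. For each $\chi$ there exist*

- *a linear map $P:\mathbb R^p\to\mathbb R^d$ with $\|P\|\le2$,*
- *maps $g,g^\star:\mathbb R^d\to\mathbb R^p$ in $\mathcal H^{\beta+1}_C$,*
- *functions $a,a^\star:\mathbb R^d\to[0,\infty)$ in $\mathcal H^\beta_C$, each supported in a ball of radius $1$,*

*such that the signed measure $\nu=\chi\cdot(\mu-\mu^\star)$ satisfies, for every continuous $h$,*

$$\int h\,d\nu=\int_{\mathbb R^d}(h\circ g)\,a-\int_{\mathbb R^d}(h\circ g^\star)\,a^\star,\tag{4}$$

*and*

$$Pg(u)=u\ \text{ if }a(u)\ne0,\qquad Pg^\star(u)=u\ \text{ if }a^\star(u)\ne0.\tag{5}$$

The proof is in Appendix B. From now on we fix one $\chi$, together with these objects, and $\epsilon\in(0,1]$.

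Call a smooth function $H:\mathbb R^p\to\mathbb R$ an *$\epsilon$-potential* if $|H|\le C$ on the support of $\chi$ and $\|\nabla^jH\|_\infty\le C\epsilon^{1-j}$ for $1\le j\le\eta+1$. The Leibniz rule and Lemma 4(3) with $s=1$ give $\|\chi H\|_\eta\le C\epsilon^{1-\eta}$. Every $\epsilon$-potential therefore satisfies

$$\int H\,d\nu\le C\epsilon^{1-\eta}D_\eta.\tag{6}$$

#### 3.2.2 A manifold term and a density term

Put $w=g-g^\star$. Any $h\in\mathcal H^1_1$ is $1$-Lipschitz, so (4) gives

$$\int h\,d\nu\le\int a\,|w|+\int(a-a^\star)\,(h\circ g^\star).\tag{7}$$

We bound each term by the integral of an $\epsilon$-potential, up to an error $C\epsilon^{\beta+1}$.

**Lemma 6.** *We have $\int a\,|w|\le C(\epsilon^{\beta+1}+\epsilon^{1-\eta}D_\eta)$.*

The proof is in Appendix C.1. The natural test function is the distance to the graph of $g^\star$, but it is singular on that graph. We keep a multiple of it outside a tube of width $\epsilon$. Close to the graph, we use instead a linear function of the displacement, whose slope is the smoothed direction of $w$.

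The delicate point is that $aw$ has only $\beta$ derivatives, whereas the error must be of order $\epsilon^{\beta+1}$. The missing factor $\epsilon$ comes from $w$ itself, because the direction of $w$ is needed only where $|w|\le\epsilon$.

**Lemma 7.** *If $\|\psi\|_1\le1$, then $\int(a-a^\star)\psi\le C(\epsilon^{\beta+1}+\epsilon^{1-\eta}D_\eta)$.*

The proof is in Appendix C.2. Summing (7) over the partition of unity then yields (3), and Appendix C.3 concludes. The range $\gamma\le1$, also treated by Stéphanovitch (2024), follows with no logarithm either.

**Corollary 8.** *Under the assumptions of Theorem 3, let $0<\gamma\le1$ and $\eta\ge\gamma$. Then $D_\gamma\le CD_\eta^{\delta}$, where $\delta=\gamma/\eta$ if $\eta\le1$ and $\delta=\gamma\frac{\beta+1}{\beta+\eta}$ if $\eta\ge1$.*

The proof is in Appendix C.4.

## 4. A direct application: estimation on an unknown submanifold

Let $\mathcal F$ be a class of measures satisfying Definitions 1 and 2, and let $\mu_n^\star$ be the empirical measure of $n$ independent draws from $\mu^\star\in\mathcal F$. Following Stéphanovitch (2024), let $\hat\mu$ be an estimator that minimizes $d_{\mathcal H_1^\eta}(\cdot,\mu_n^\star)$ over $\mathcal F$, up to an error $1/n$. The triangle inequality gives $d_{\mathcal H_1^\eta}(\hat\mu,\mu^\star)\le2d_{\mathcal H_1^\eta}(\mu_n^\star,\mu^\star)+1/n$. By Theorem 3 and Jensen's inequality, for $1\le\gamma\le\eta$,

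$$\mathbb E\,d_{\mathcal H_1^\gamma}(\hat\mu,\mu^\star)\le C\Big(\mathbb E\,d_{\mathcal H_1^\eta}(\mu_n^\star,\mu^\star)+\frac1n\Big)^{\frac{\beta+\gamma}{\beta+\eta}}.$$

In the model of that paper with $d\ge2$, take $\eta=d/2$. The expectation on the right is then at most $Cn^{-1/2}\log n$ (Tang and Yang, 2023, Lemma 13, as quoted there). The rate for $1\le\gamma\le d/2$ is thus $(\log^2n/n)^{\frac{\beta+\gamma}{2\beta+d}}$, with an explicit logarithmic factor.

## 5. An example attaining the bound

Let $\mathcal M=\mathcal M^\star$ be the unit circle and let $\mu^\star$ be uniform. Let $\mu_n$ have density $\frac1{2\pi}(1+\frac12n^{-\beta}\cos nt)$ in the angle $t$. The assumptions hold with $K$ independent of $n$, and

$$\int h\,d(\mu_n-\mu^\star)=\frac{n^{-\beta}}{4\pi}\int_0^{2\pi}h(\cos t,\sin t)\cos nt\,dt.$$

For $h\in\mathcal H_1^s$, the last integral is $O(n^{-s})$, being a Fourier coefficient of an $s$-Hölder function. This order is reached by a constant multiple of $n^{-s}\cos nt$ times a radial cutoff. Hence $d_{\mathcal H^s_1}(\mu_n,\mu^\star)\asymp n^{-\beta-s}$ for every $s\ge1$, and the two sides of Theorem 3 have the same order.

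## References

- Å. Björck and G. H. Golub. Numerical methods for computing angles between linear subspaces. *Mathematics of Computation*, 27, 1973.
- S. G. Bobkov and F. Götze. A quantitative Cramér–Wold theorem for Zolotarev distances. arXiv:2506.17745, 2025.
- M. Chae and S. G. Walker. Wasserstein upper bounds of the total variation for smooth densities. *Statistics & Probability Letters*, 163, 2020.
- V. Divol. Measure estimation on manifolds: an optimal transport approach. *Probability Theory and Related Fields*, 183, 2022.
- E. Giné and R. Nickl. *Mathematical Foundations of Infinite-Dimensional Statistical Models*. Cambridge University Press, 2016.
- A. Müller. Integral probability metrics and their generating classes of functions. *Advances in Applied Probability*, 29, 1997.
- W. K. Newey, F. Hsieh and J. M. Robins. Twicing kernels and a small bias property of semiparametric estimators. *Econometrica*, 72, 2004.
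- A. Stéphanovitch. Integral Probability Metrics on submanifolds: interpolation inequalities and optimal inference. arXiv:2406.01268, 2024.
- A. Stéphanovitch. Generative model for optimal density estimation on unknown manifold. arXiv:2506.19587, 2025.
- A. Stéphanovitch, E. Aamari and C. Levrard. Wasserstein GANs are minimax optimal distribution estimators. arXiv:2311.18613, 2023.
- R. Tang and Y. Yang. Minimax rate of distribution estimation on unknown submanifolds under adversarial losses. *Annals of Statistics*, 51, 2023.

## Appendix A. Proof of the kernel estimates (Section 2.3)

To construct $\kappa$, take a nonzero smooth even function $\omega\ge0$ supported in the unit ball. Equip the polynomials of degree at most $N$ with the inner product $\int\omega\,Q_1Q_2$, and let $R$ represent the linear form $Q\mapsto Q(0)$. By uniqueness $R$ is even, so $\kappa=\omega R$ is suitable.

**Proof of Lemma 4.** Let $Q$ be the Taylor polynomial of $f$ at $u$ of degree $\lfloor s\rfloor$. Then $|f-Q|\le C\epsilon^s$ on $B(u,\epsilon)$. Inequality (1) with $j=0$ gives item 1. With $s<j\le N$, it gives $\|\nabla^jf_\epsilon\|_\infty\le C\epsilon^{s-j}$. Since also $\|f_\epsilon\|_s\le C$, item 2 follows from item 3.

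For item 3, all derivatives of order at most $m=\lfloor t\rfloor$ are bounded by $C\epsilon^{s-t}$. With $\rho=1\wedge|x-y|$, we have

$$|\nabla^mf(x)-\nabla^mf(y)|\le C\begin{cases}\epsilon^{s-m-1}\rho&\text{if }\rho<\epsilon,\\ \epsilon^{s-m}&\text{if }\rho\ge\epsilon\text{ and }m>s,\\ \rho^{s-m}&\text{if }\rho\ge\epsilon\text{ and }m=\lfloor s\rfloor.\end{cases}$$

In each case the right side is at most $C\epsilon^{s-t}\rho^{t-m}$. ∎

## Appendix B. Proof of the existence of a common projection (Section 3.2.1)

We use the inverse function theorem in the following form. Suppose that $\Psi:B^d(0,\tau)\to\mathbb R^d$ satisfies $\|\Psi\|_{\beta+1}\le C$ and $\|\nabla\Psi-I\|\le1/2$. Then $\Psi$ is injective, its image contains $B^d(\Psi(0),\tau/2)$, and $\|\Psi^{-1}\|_{\beta+1}\le C'$ on that ball. This follows from the contraction principle and the identity $\nabla\Psi^{-1}=(\nabla\Psi)^{-1}\circ\Psi^{-1}$.

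**Proof of Proposition 5.**

*Size of the charts.* Let $\rho$ be the radius of the largest ball centred at $0$ contained in $\varphi_x(U_x)$. On this ball $\varphi_x^{-1}$ is $\Lambda$-Lipschitz, with $\Lambda=\sqrt p\,K$. If $\Lambda\rho<K^{-1}$, the ball lies in $\varphi_x(\mathcal M\cap\overline B^p(x,\Lambda\rho))$. This is a compact subset of the open set $\varphi_x(U_x)$, so the ball could be enlarged. Hence $\rho\ge(K\Lambda)^{-1}$.

The differential of $\varphi_x^{-1}$ is Hölder continuous, uniformly in $x$. We can therefore fix $\tau\le(K\Lambda)^{-1}$, depending only on $p,d,\beta,K$, such that for all charts of both manifolds,

$$\|\nabla\varphi_x^{-1}(v)-\nabla\varphi_x^{-1}(0)\|\le1/4\qquad\text{for }|v|<\tau.\tag{8}$$

Take a finite smooth partition of unity on $B^p(0,K)$ whose elements are supported in balls of radius $\tau/16$. Fix an element $\chi$ and its ball $B$.

*The projection.* Pick $x\in\mathcal M\cap B$ and $x^\star\in\mathcal M^\star\cap B$. Let $E,E^\star$ be $p\times d$ matrices whose columns are orthonormal bases of the tangent spaces at these points. If a manifold misses $B$, take any orthonormal $d$-frame for it, and set its map ($g$ or $g^\star$) and its weight ($a$ or $a^\star$) to zero.

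By the singular value decomposition, the bases can be chosen so that $\Sigma=E^\top E^\star$ is diagonal with nonnegative entries. These are the principal vectors of the two planes (Björck and Golub, 1973). Set

$$P=(I+\Sigma)^{-1}(E+E^\star)^\top.$$

Then $PE=PE^\star=I$ and $\|P\|\le2$.

*The graphs.* We treat $\mathcal M$; the argument for $\mathcal M^\star$ is identical. Let $\phi(v)=\varphi_x^{-1}(Ev)$ for $|v|<\tau$. As $\nabla\phi(0)=E$, inequality (8) gives $\|\nabla(P\phi)-I\|\le1/2$. The inverse function theorem defines

$$g=\phi\circ(P\phi)^{-1}\quad\text{on }V=B^d(Px,\tau/2),$$

with $\|g\|_{\beta+1}\le C$ and $Pg(u)=u$.

Any $y\in\mathcal M\cap B$ satisfies $|y-x|<\tau/8$. Thus $y=\phi(v)$ for some $|v|<\tau/8$, and $Py$ belongs to $V'=B^d(Px,\tau/4)$. It follows that $y=g(Py)$, so $\mathcal M\cap B\subset g(V')$. Changing variables gives $\int h\chi\,d\mu=\int_V(h\circ g)\,a$, where

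$$a=\big((\chi f_\mu)\circ g\big)\sqrt{\det(\nabla g^\top\nabla g)}.$$

The determinant is at least $4^{-d}$, because $P\nabla g=I$ and $\|P\|\le2$. The product and chain rules therefore give $\|a\|_\beta\le C$ on $V$.

If $a(u)\neq0$, then $g(u)\in\mathcal M\cap B$, so $u=Pg(u)\in V'$. We may thus extend $a$ by zero. We extend $g$ by zero after multiplying it by a smooth cutoff that equals $1$ on $V'$ and is supported in $V$. The Hölder bounds are preserved, and (4) and (5) hold. ∎

## Appendix C. Proofs of the interpolation inequalities (Section 3.2.2)

### C.1 Proof of Lemma 6

Let $\sigma=w/|w|$ on $\{0<|w|\le\epsilon\}$ and $\sigma=0$ elsewhere, so that

$$|w|=\langle\sigma,w\rangle+|w|\,\mathbf 1_{\{|w|>\epsilon\}}.$$

With $L=\int_{\mathbb R^d}|\kappa|$, we have $|\sigma_\epsilon|\le L$. Inequality (1) with $Q=0$ gives $|\nabla^j\sigma_\epsilon|\le C\epsilon^{-j}$ for $j\le N$.

*Step 1: smoothing the direction.* Fix $u$ with $|w(u)|\le\epsilon$. Since $w$ is Lipschitz, $|w|\le C\epsilon$ on $B^d(u,\epsilon)$. Let $A$ and $W$ be the Taylor polynomials of $a$ and $w$ at $u$, of degrees $\lfloor\beta\rfloor$ and $\lfloor\beta\rfloor+1$. On $B^d(u,\epsilon)$,

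$$|aw-AW|\le|a-A|\,|w|+|A|\,|w-W|\le C\epsilon^{\beta+1}.$$

The polynomial $AW$ has degree at most $N$ and agrees with $aw$ at $u$. So (1) gives $|aw-(aw)_\epsilon|\le C\epsilon^{\beta+1}$ at $u$, and hence wherever $\sigma\ne0$. As $aw-(aw)_\epsilon$ is supported in a ball of radius $2$, we obtain

$$\int a\,\langle\sigma-\sigma_\epsilon,w\rangle=\int\langle\sigma,\,aw-(aw)_\epsilon\rangle\le C\epsilon^{\beta+1}.\tag{9}$$

*Step 2: the potential.* Fix a smooth $\theta:\mathbb R^p\to[0,1]$ that equals $1$ near $0$ and vanishes for $|z|\ge1$. For $y,z\in\mathbb R^p$ with $|y|\le L$, set

$$\Phi(y,z)=\theta(z)\langle y,z\rangle+(1-\theta(z))(L+1)|z|.$$

This function is smooth and equals $(L+1)|z|$ for $|z|\ge1$, so each of its derivatives of positive order is bounded. Since $(L+1)|z|\ge\langle y,z\rangle+|z|$, it satisfies

$$\Phi(y,0)=0,\qquad\Phi(y,z)\ge\langle y,z\rangle+|z|\,\mathbf 1_{\{|z|>1\}}.\tag{10}$$

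Define

$$H(x)=\epsilon\,\Phi\Big(\sigma_\epsilon(Px),\ \frac{x-g^\star_\epsilon(Px)}{\epsilon}\Big).\tag{11}$$

For $1\le j\le\eta+1$, both arguments of $\Phi$ have $j$-th derivatives bounded by $C\epsilon^{-j}$. For the second argument, this is Lemma 4(2) with $s=1$. The chain rule then gives $|\nabla^jH|\le C\epsilon^{1-j}$. Moreover $|H(x)|\le C|x-g_\epsilon^\star(Px)|\le C$ on the support of $\chi$. Thus $H$ is an $\epsilon$-potential.

*Step 3: testing.* The function $\Phi$ is Lipschitz in $z$, and $\|g^\star-g^\star_\epsilon\|_\infty\le C\epsilon^{\beta+1}$ by Lemma 4(1). By (5) and (10), we have $|H\circ g^\star|\le C\epsilon^{\beta+1}$ where $a^\star\ne0$. Where $a\ne0$, the same facts give

$$\begin{aligned}H\circ g&\ge\epsilon\,\Phi(\sigma_\epsilon,w/\epsilon)-C\epsilon^{\beta+1}\\&\ge\langle\sigma_\epsilon,w\rangle+|w|\,\mathbf 1_{\{|w|>\epsilon\}}-C\epsilon^{\beta+1}\\&=|w|-\langle\sigma-\sigma_\epsilon,w\rangle-C\epsilon^{\beta+1}.\end{aligned}$$

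Insert these bounds in (4), using $a\ge0$, and apply (9). This yields

$$\int H\,d\nu\ge\int a\,|w|-C\epsilon^{\beta+1},$$

and (6) concludes the proof. ∎

### C.2 Proof of Lemma 7

Let $b=a-a^\star$ and $\tilde\psi=2\psi_\epsilon-(\psi_\epsilon)_\epsilon$. This is the "twicing" device of kernel estimation (see Newey, Hsieh and Robins, 2004). The function $b-b_\epsilon$ is supported in two balls of radius $2$, so Lemma 4(1) gives

$$\int b\,(\psi-\tilde\psi)=\int(b-b_\epsilon)(\psi-\psi_\epsilon)\le C\epsilon^\beta\cdot\epsilon.$$

By Lemma 4(2), $\tilde\psi\circ P$ is an $\epsilon$-potential. Then (4), (5) and (6) give

$$\int b\,\tilde\psi=\int\tilde\psi\circ P\,d\nu\le C\epsilon^{1-\eta}D_\eta.$$

Adding the two bounds proves the lemma. ∎

### C.3 Proof of Theorem 3

Let $h\in\mathcal H^1_1$. Since $\|h\circ g^\star\|_1\le C$, inequality (7) and Lemmas 6 and 7 give

$$\int h\chi\,d(\mu-\mu^\star)\le C\big(\epsilon^{\beta+1}+\epsilon^{1-\eta}D_\eta\big).$$

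Summing over the functions $\chi$ and taking the supremum over $h$ proves (3). Combined with (2), this shows that for all $\epsilon\in(0,1]$,

$$D_\gamma\le C\big(\epsilon^{\beta+\gamma}+\epsilon^{\gamma-\eta}D_\eta\big).$$

As $D_\eta\le2$, we may take $\epsilon=(D_\eta/2)^{1/(\beta+\eta)}$, or let $\epsilon\to0$ if $D_\eta=0$. ∎

### C.4 Proof of Corollary 8

Let $s=\eta\wedge1$ and $h\in\mathcal H_1^\gamma$. By Lemma 4,

$$\int h\,d(\mu-\mu^\star)\le2\|h-h_\epsilon\|_\infty+\|h_\epsilon\|_sD_s\le C(\epsilon^\gamma+\epsilon^{\gamma-s}D_s).$$

Taking $\epsilon=(D_s/2)^{1/s}$, or letting $\epsilon\to0$ if $D_s=0$, gives $D_\gamma\le CD_s^{\gamma/s}$. This is the claim when $\eta\le1$. When $\eta\ge1$, it remains to bound $D_1$ by Theorem 3. ∎
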